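\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ESO}{\exists\mathrm{SO}}
\newcommand{\USO}{\forall\mathrm{SO}}
\newcommand{\Cinf}{\mathrm{C}^{\omega}_{\infty\omega}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title[Rewriting over Conjunctive Views]{Rewriting over Conjunctive Views Is as Hard as Craig Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

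\begin{abstract}
We show that every first-order interpolation problem can be encoded as the problem of rewriting a conjunctive query in terms of a single conjunctive view that determines it. This answers the question of Nash, Segoufin and Vianu of how expressive a language for such rewritings has to be. Over finite databases, if the language is closed under quantifier-free translations, then it expresses all of $\NP\cap\coNP$. Fixed-point logic with counting does not suffice, and polynomial time suffices if and only if all disjoint $\NP$ pairs are $\PT$-separable. Over unrestricted databases, the smallest language that suffices is full first-order logic.
\end{abstract}

\maketitle

\section{Introduction}

Answering a query from materialized views is one of the classical problems of database theory \cite{LMSS95,AD98}. Segoufin and Vianu \cite{SV05}, and later Nash, Segoufin and Vianu \cite{NSV10}, studied its information-theoretic core. A list of views $\VV$ \emph{determines} a query $Q$ if any two databases that agree on $\VV$ also agree on $Q$. In that case $Q(D)$ is a function of $\VV(D)$, and a formula defining this function is a \emph{rewriting} of $Q$. The central case is the one in which the views and the query are \emph{conjunctive queries} (CQs).

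A rewriting is an explicit definition of something that is defined implicitly. If infinite databases are admitted, Craig's interpolation theorem \cite{Craig57} therefore provides a rewriting in first-order logic ($\FO$). Interpolation fails in the finite, and there the general upper bound is much weaker: one rewriting exists in existential second-order logic ($\ESO$), and another in universal second-order logic ($\USO$) \cite{NSV10}. Nash, Segoufin and Vianu showed that CQs cannot always be rewritten as CQs, or in any monotone language, and left open which language is needed. Gogacz and Marcinkowski later gave an example, with an outline of a proof, that has no first-order rewriting in the finite \cite{GM16}. To our knowledge, this is the strongest lower bound so far. It leaves open whether fixed-point logic suffices, and whether a determined CQ can always be evaluated from the views in polynomial time.

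We close this gap. Call a language \emph{complete} if it contains a rewriting of each Boolean CQ in terms of any CQ views that determine it. Leaving aside a mild closure assumption, we prove the following.
\begin{enumerate}
\item In the finite, a language is complete exactly when it contains interpolants for all finitely valid first-order implications. The properties that every complete language must express are exactly those in $\NP\cap\coNP$.
\item In the finite, fixed-point logic with counting is not complete.
\item Polynomial-time rewritings always exist if and only if every two disjoint $\NP$ sets are separated by a set in $\PT$. For one fixed view and query, such a rewriting would factor integers in polynomial time.
\item Over unrestricted databases, $\FO$ is the smallest complete language.
\end{enumerate}
All the lower bounds hold for a single view and a Boolean query over directed graphs.

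Our method comes from the work of ten Cate and Comer \cite{tCC25} on minimal extensions of logics with Craig interpolation. To force a property into every such extension, they define it twice in a weak logic, once with existentially and once with universally quantified auxiliary predicates. Every interpolant lies between the two definitions, and so it defines the property. Their auxiliary predicates are guards, which become harmless when interpreted as full relations, and unary predicates that pick out single elements. We follow the same plan, with ``having a given view image'' as the weak logic. The new difficulty is that the two definitions must use the \emph{same} views, and that no constraints may be imposed on the database. We overcome it by letting a hidden unary predicate pick out an element that turns half of the relations in each view into full relations.

\subsubsection*{Related Work.}
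The $\ESO\cap\USO$ lower bound was known when the views are unions of CQs and the query is an arbitrary first-order formula \cite{NSV10}. In that setting the query itself can verify a hidden witness. Abiteboul and Duschka \cite{AD98} showed that computing certain answers from exact CQ views is $\coNP$-hard, but their views do not determine the query. Positive results are known for packed views \cite{Marx07} and for path queries \cite{Afrati11}.

The closest work is that of Gogacz and Marcinkowski, who proved that determinacy of CQs is undecidable, both in the unrestricted case \cite{GM15} and in the finite \cite{GM16}. From their ``spider'' queries we take the idea of breaking the symmetry between two databases by elements that are shared through the views but marked in only one database. Our construction is different, and it also controls what the view image reveals, which is essential for lower bounds on rewritings. Reification of facts, algebras of truth values, and the coding of relations by rigid graph gadgets \cite{HN04} are standard devices.

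\subsubsection*{Outline.}
Section~\ref{sec:prelim} fixes terminology and lists the results that we quote. Section~\ref{sec:encoding} contains the encoding. We use it in Section~\ref{sec:repair} to characterize complete languages, and in Section~\ref{sec:lower} to derive lower bounds. Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Signatures are finite, and relational unless stated otherwise. Structures have nonempty universes. We write $\models_{\fin}$ for entailment over finite structures. A statement containing ``(finite)'' or ``(finitely)'' is asserted twice, once with all these words and once without them.

\subsubsection*{Views and Rewritings.}
An \emph{instance} is a possibly infinite set of facts $R(\bar d)$. We also regard it as a structure, whose universe consists of the elements occurring in it, or of one dummy element if there are none. A CQ is a formula $q(\bar x)=\exists\bar y\,\alpha$, where $\alpha$ is a nonempty conjunction of relational atoms in which all the variables occur. Constants and equality are not used. We write $q(D)$ for the set of answers to $q$ in $D$. A CQ without free variables is \emph{Boolean}. When conjoining CQs, we rename their bound variables apart.

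For a finite list $\VV$ of CQs, called \emph{views}, $\VV(D)$ is the instance that has one relation $V(D)$ for each $V$ in $\VV$. We say that $\VV$ \emph{(finitely) determines} $Q$ if $\VV(D)=\VV(D')$ implies $Q(D)=Q(D')$ for all (finite) instances $D,D'$. A \emph{(finite) rewriting} of a Boolean query $Q$ is a sentence $\rho$, in any logic, such that for all (finite) $D$,
\[ D\models Q \iff \VV(D)\models\rho. \]

\subsubsection*{Translations.}
A \emph{simple translation} $I$ from $\tau$ to $\tau'$ consists of a finite set $K$ of new elements and, for each symbol of $\tau'$, a quantifier-free $\tau$-formula that may use equality and names for the elements of $K$. Given a $\tau$-structure $A$, we add $K$ to its universe, leaving its relations unchanged, and evaluate these formulas. The resulting $\tau'$-structure is $I(A)$. For finite $A$, it is computable in polynomial time.

\subsubsection*{Known Results.}
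We write $\Cinf$ for finite-variable infinitary logic with counting. Over finite structures it contains Datalog, as well as least and partial fixed-point logic, with or without counting \cite{Otto97}. We write $\Sigma_n$ for the prenex first-order sentences with at most $n$ alternating quantifier blocks, the first one existential. Section~\ref{sec:encoding} uses only textbook logic. The later sections use the following results.
\begin{enumerate}
\item[(K1)] An isomorphism-closed class of finite structures is in $\NP$ if and only if it is definable in $\ESO$ \cite{Fagin74}.
\item[(K2)] If CQ views determine a CQ over all instances, then it has a first-order rewriting \cite{NSV10}.
\item[(K3)] Some isomorphism-closed class of finite graphs is in $\PT$ but is not definable in $\Cinf$ \cite{CFI92}.
\item[(K4)] For each $n$, some first-order sentence is not equivalent over finite structures to any $\Sigma_n$ sentence \cite{CH82}.
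\item[(K5)] If $\PT\neq\mathrm{UP}$, then there are two disjoint $\NP$ sets that no set in $\PT$ separates \cite{GS88}.
\end{enumerate}

\section{Encoding Interpolation Problems by Views}\label{sec:encoding}

This section is devoted to the theorem below, from which all our lower bounds follow.

\begin{thm}\label{thm:main}
From $\ESO$ sentences $\Phi_1,\Phi_2$ over a signature $\tau$ one can compute a CQ $V$ and a Boolean CQ $Q$, both over a single binary relation, and a simple translation $I$, with the following properties.
\begin{enumerate}
\item If $\Phi_1\wedge\Phi_2$ has no (finite) model, then $V$ (finitely) determines $Q$.
\item If $A$ is a (finite) model of $\Phi_1$, then $I(A)=V(D)$ for some (finite) $D\models Q$.
\item If $A$ is a (finite) model of $\Phi_2$, then $I(A)=V(D)$ for some (finite) $D\not\models Q$.
\end{enumerate}
\end{thm}

Note that $I(A)$ depends only on $A$. It does not depend on which sentence holds, or on the relations that witness this.

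\subsection{Two-Sided Systems}

The proof passes through a variant of determinacy in which the two databases are observed through different views.

\begin{defi}\label{def:system}
A \emph{two-sided system} consists of
\begin{enumerate}
\item disjoint signatures $\sigma_1,\sigma_2$, each with at least two symbols, all of positive arity;
\item distinguished unary symbols $\Goal\in\sigma_1$ and $\Start\in\sigma_2$;
\item finitely many \emph{equations} $p_\ell\doteq q_\ell$, where $p_\ell$ is a CQ over $\sigma_1$ that uses some symbol other than $\Goal$, and $q_\ell$ is a CQ over $\sigma_2$ with the same free variables.
\end{enumerate}
The \emph{trace} of a $\sigma_1$-instance $M$ is the list $(p_\ell(M))_\ell$, and $M$ is \emph{admissible} if $\Goal$ is empty in it. The \emph{trace} of a $\sigma_2$-instance $M$ is the list $(q_\ell(M))_\ell$, and $M$ is \emph{admissible} if $\Start$ is nonempty in it. A \emph{solution} consists of an admissible $\sigma_1$-instance and an admissible $\sigma_2$-instance with the same trace.
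\end{defi}

Theorem~\ref{thm:main} rests on two propositions. The first turns sentences into systems.

\begin{prop}\label{prop:system}
From $\ESO$ sentences $\Phi_1,\Phi_2$ over $\tau$ one can compute a two-sided system and a simple translation $T$, with new elements $0$ and $1$, such that the following hold.
\begin{enumerate}
\item If the system has a (finite) solution, then $\Phi_1\wedge\Phi_2$ has a (finite) model.
\item If $A\models\Phi_j$, then the list of relations of $T(A)$ is the trace of an admissible $\sigma_j$-instance on $A\sqcup\{0,1\}$.
\item Every element of $T(A)$ occurs in one of its relations.
\end{enumerate}
\end{prop}

The second turns systems into views. Fix six new elements $a_1,a_2,b_1,b_2,o,o'$. For a trace $t=(t_\ell)_\ell$, let $t^\sharp$ be the instance with the relations
\begin{align*}
V_\ell&=\bigl(t_\ell\times\{(b_1,a_2)\}\bigr)\cup\{(o,\dots,o,a_1,a_2)\},\\
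V_{\mathrm{start}}&=\{a_2\},\qquad V_{\mathrm{goal}}=\{a_1\}.
\end{align*}

\begin{prop}\label{prop:views}
From a two-sided system one can compute CQ views $\VV$ and a Boolean CQ $Q$, over unary and binary relations, such that the following hold.
\begin{enumerate}
\item If $D\models Q$, then every view in $\VV$ has an answer in $D$.
\item If the system has no (finite) solution, then $\VV$ (finitely) determines $Q$.
\item Let $M$ be a (finite) admissible $\sigma_j$-instance with trace $t$. Then there is a (finite) instance $D$ such that $\VV(D)=t^\sharp$, and $D\models Q$ if and only if $j=1$.
\end{enumerate}
\end{prop}

\subsection{From Sentences to Systems}

Equations between CQs are preserved under direct products. They therefore cannot say that a hidden bit is either $0$ or $1$. We allow an arbitrary algebra of truth values instead, and recover bits by the following standard fact. Recall that modus ponens and {\L}ukasiewicz's axioms
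\begin{equation}\label{eq:axioms}
\begin{gathered}
x\to(y\to x),\qquad (\neg x\to\neg y)\to(y\to x),\\
(x\to(y\to z))\to((x\to y)\to(x\to z))
\end{gathered}
\end{equation}
form a strongly complete calculus for classical propositional logic.

\begin{lem}\label{lem:valuation}
Let $B$ be a nonempty set with arbitrary operations $\to$ and $\neg$. Suppose that $F\subseteq B$ contains all values of the terms \eqref{eq:axioms}, contains $c$ whenever it contains $b$ and $b\to c$, and never contains both $b$ and $\neg b$. Then some homomorphism $h$ from $(B,\to,\neg)$ to the two-element Boolean algebra takes the value $1$ on all of $F$.
\end{lem}

\begin{proof}
Take a propositional variable for each element of $B$, and let $e$ be the surjective homomorphism that evaluates formulas in $B$. The set $e^{-1}(F)$ contains all instances of the axioms, is closed under modus ponens, and contains no formula together with its negation. Hence some valuation $v$ satisfies it.

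Suppose that $e(\alpha)=e(\beta)$. Then $e(\alpha\to\beta)$ and $e(\beta\to\alpha)$ both equal $e(\alpha\to\alpha)$, which lies in $F$. Thus $v(\alpha)=v(\beta)$. It follows that $v=h\circ e$ for a homomorphism $h$, and this $h$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Write $\Phi_j=\exists\bar P_j\,\varphi_j$, with $\varphi_j$ first-order and $\bar P_1,\bar P_2$ disjoint. We may assume that there are no nullary symbols: replace a nullary atom $R$ by $\forall x\,R'(x)$, and represent its truth value by a full or empty unary relation.

\medskip\noindent\textbf{Normal form.}
Let $\tau^+=\tau\cup\{\approx\}$, with $\approx$ a new binary symbol. In $\varphi_j$, replace equality by $\approx$, and add axioms saying that $\approx$ is a congruence for $\tau\cup\bar P_j$. Now Skolemize, using different function symbols for $j=1$ and $j=2$. An initial dummy universal quantifier ensures that they have positive arity. We obtain sentences $\psi_j=\forall\bar x\,\chi_j$, where $\chi_j$ is built from equality-free atoms by $\to$ and $\neg$.

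If $A\models\Phi_j$, then $A$ has an expansion satisfying $\psi_j$ in which $\approx$ is equality. Conversely, take a (finite) model of $\psi_1\wedge\psi_2$. Forgetting the functions and factoring by $\approx$ gives a (finite) model of $\varphi_1\wedge\varphi_2$.

\medskip\noindent\textbf{The system.}
We read $\chi_j$ as a term in a language with two sorts, $\Pt$ for points and $\Val$ for truth values. A $k$-ary relation symbol becomes an operation $\Pt^k\to\Val$, a $k$-ary function symbol becomes an operation $\Pt^k\to\Pt$, and the connectives become operations on $\Val$. The \emph{common operations} are the two connectives and the symbols of $\tau^+$. The \emph{operations of side $j$} are the common ones and those occurring in $\chi_j$. The \emph{laws of side $j$} are $\chi_j$ and the three terms \eqref{eq:axioms}.

The signature $\sigma_j$ has its own copies of unary symbols $\Pt$, $\Val$ and $\True$. It also has its own $(k+1)$-ary symbol $[f]$ for each $k$-ary operation $f$ of side $j$. We add $\Goal$ to $\sigma_1$, and let $\Start$ be the copy of $\Pt$ in $\sigma_2$.

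For a law $\lambda$, define a CQ $\mathrm{ev}_\lambda$ as follows. It has a variable $z_s$ for each subterm $s$ of $\lambda$, and an atom $[f](z_{s_1},\dots,z_{s_k},z_s)$ for each subterm $s=f(s_1,\dots,s_k)$. Its only free variable is $z_\lambda$.

Write $\alpha\doteq_j\beta$ for the equation in which $\alpha$ is read over $\sigma_j$ and $\beta$ over the other signature. The system has the following equations.
\begin{enumerate}
\item[(E1)] $S(\bar x)\doteq_1S(\bar x)$, where $S$ is $\Pt$, $\Val$, $\True$, or $[f]$ for a common operation $f$.
\item[(E2)] $\exists y\,([f](\bar x,y)\wedge S(y))\doteq_j S_1(x_1)\wedge\dots\wedge S_k(x_k)$, for $j=1,2$ and each operation $f\colon S_1\times\dots\times S_k\to S$ of side $j$.
\item[(E3)] $\mathrm{ev}_\lambda(z)\doteq_j\True(z)$, for $j=1,2$ and each law $\lambda$ of side $j$.
\item[(E4)] $\exists xz\,(\True(x)\wedge[\to](x,y,z)\wedge\True(z))\doteq_1\True(y)$.
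\item[(E5)] $\mathrm{clash}(x)\wedge\Goal(x)\doteq_1\mathrm{clash}(x)$, where $\mathrm{clash}(x)$ abbreviates $\exists y\,(\True(x)\wedge[\neg](x,y)\wedge\True(y))$.
\end{enumerate}
These data meet the conditions of Definition~\ref{def:system}.

\medskip\noindent\textbf{Proof of (1).}
Let $(M_1,M_2)$ be a solution. By (E1), the two instances agree on $\Pt$, $\Val$, $\True$ and the symbols for the common operations. Let $U$ and $B$ be the interpretations of $\Pt$ and $\Val$, and let $F$ be the set of elements of $B$ that satisfy $\True$. Since $M_2$ is admissible, $U$ is nonempty.

By (E2), for each operation $f$ of side $j$ we can choose a total function, with the appropriate sorts, whose graph is contained in the relation $[f]$ of $M_j$. For a common operation we make a single choice, which serves both sides. We now have a two-sorted algebra on $(U,B)$. The operation $\approx$ shows that $B$ is nonempty.

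Evaluate a law $\lambda$ of side $j$ in this algebra under any assignment. The values of its subterms form a match of $\mathrm{ev}_\lambda$ in $M_j$. By (E3), the value of $\lambda$ lies in $F$. By (E4), $F$ is closed under modus ponens. Since $\Goal$ is empty in $M_1$, equation (E5) shows that $F$ never contains both $b$ and $\neg b$.

Let $h$ be given by Lemma~\ref{lem:valuation}. Define a structure on $U$ as follows. Function symbols denote the chosen functions, and a relation symbol $R$ holds of $\bar u$ when $h(R(\bar u))=1$. Under any assignment, the truth value of the formula $\chi_j$ is the $h$-image of the value of the term $\chi_j$, and this image is $1$. So the structure satisfies $\psi_1\wedge\psi_2$. It is finite if the solution is, and (1) follows.

\medskip\noindent\textbf{Proof of (2) and (3).}
For a $\tau$-structure $A$, interpret $\Pt$ as $A$, $\Val$ as $\{0,1\}$, and $\True$ as $\{1\}$. For a common operation $f$, interpret $[f]$ as the graph of the corresponding truth table or characteristic function, with $\approx$ read as equality. Let $T(A)$ have one relation for each equation, namely
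\begin{itemize}
\item the relation $S$ just described, for (E1);
\item the product $S_1\times\dots\times S_k$, for (E2);
\item the set $\{1\}$, for (E3) and (E4);
\item the empty set, for (E5).
\end{itemize}
Then $T$ is a simple translation. The relations $\Pt$ and $\Val$ give (3).

Suppose that $A\models\Phi_j$, and fix an expansion satisfying $\psi_j$ in which $\approx$ is equality. Extend the interpretations above to a $\sigma_j$-instance $M$, using the graphs of the remaining operations in this expansion and, if $j=1$, leaving $\Goal$ empty. Then $M$ is admissible. Both sorts are nonempty, all operations are total, and every law of side $j$ has the constant value $1$. Hence the $\sigma_j$-query of each equation evaluates in $M$ to the relation listed above. This proves (2).
\end{proof}

\subsection{From Systems to Views}

We would like to replace the equation $p_\ell\doteq q_\ell$ by the view $p_\ell\wedge q_\ell$. This view computes $p_\ell$ if all relations of $\sigma_2$ are full, and it computes $q_\ell$ if all relations of $\sigma_1$ are full. We code facts in such a way that marking a single element has this effect.

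Fix a two-sided system. The new signature has a unary symbol $C$, and binary symbols $R^1,\dots,R^k$ for each $k$-ary $R\in\sigma_1\cup\sigma_2$. Elements satisfying $C$ are called \emph{marked}. Put
\[
G(x,u_1,u_2):=\bigwedge_{j=1,2}\ \bigwedge_{R\in\sigma_j}\ \bigwedge_{i\le\mathrm{arity}(R)}R^i(x,u_j).
\]
For a CQ $p(\bar x)$ over $\sigma_1\cup\sigma_2$, the CQ $p^*(\bar x,u_1,u_2)$ is obtained in two steps. First, replace each atom $R(y_1,\dots,y_k)$ by
\begin{equation}\label{eq:fact}
\exists w\,\bigl(C(w)\wedge R^1(y_1,w)\wedge\dots\wedge R^k(y_k,w)\bigr).
\end{equation}
Second, add $G(y,u_1,u_2)$ to the body for each free or bound variable $y$ of $p$.

For an instance $D$ over the new signature and a pair $c=(c_1,c_2)$, let
\[ U^D_c=\{d: D\models G(d,c_1,c_2)\}. \]
Let $D[c]$ be the $(\sigma_1\cup\sigma_2)$-instance consisting of the facts $R(\bar d)$ such that $\bar d$ lies in $U^D_c$ and satisfies \eqref{eq:fact} in $D$. By construction,
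\begin{equation}\label{eq:decode}
(\bar d,c)\in p^*(D)\iff \bar d\in p(D[c]).
\end{equation}

\begin{lem}\label{lem:marked}
If $c_j$ is marked in $D$, then every $\sigma_j$-relation of $D[c]$ is the full relation on $U^D_c$. Consequently, $(p_\ell\wedge q_\ell)(D[c])$ equals $p_\ell(D[c])$ if $c_2$ is marked, and it equals $q_\ell(D[c])$ if $c_1$ is marked.
\end{lem}

\begin{proof}
For the first claim, take $w=c_j$ in \eqref{eq:fact}. For the second, suppose that $c_2$ is marked and $\bar d\in p_\ell(D[c])$. Then $U^D_c$ is nonempty and contains the entries of $\bar d$. Sending all bound variables of $q_\ell$ to any element of $U^D_c$ shows that $\bar d\in q_\ell(D[c])$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:views}]
The views and the query are
\begin{align*}
V_\ell(\bar x,u_1,u_2)&:=(p_\ell\wedge q_\ell)^*\qquad\text{for each equation,}\\
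V_{\mathrm{start}}(u_2)&:=\exists u_1\,\bigl(C(u_1)\wedge(\exists x\,\Start(x))^*\bigr),\\
V_{\mathrm{goal}}(u_1)&:=\exists u_2\,\bigl(C(u_2)\wedge(\exists x\,\Goal(x))^*\bigr),\\
Q&:=\exists x\,u_1u_2\,\bigl(G(x,u_1,u_2)\wedge C(u_1)\wedge C(u_2)\bigr).
\end{align*}

\medskip\noindent\textbf{Proof of (1).}
Suppose that $D\models Q$. Then there is a pair $e=(e_1,e_2)$ of marked elements with $U^D_e\neq\emptyset$. By Lemma~\ref{lem:marked}, all relations of $D[e]$ are full on this set. By \eqref{eq:decode}, every view has an answer. In particular, $e_2\in V_{\mathrm{start}}(D)$.

\medskip\noindent\textbf{Proof of (2).}
Let $D,D'$ be (finite) instances with $\VV(D)=\VV(D')$ and $D\models Q$. By symmetry, it suffices to show that $D'\models Q$.

Take $e$ as above. Since $e_2\in V_{\mathrm{start}}(D')$, there is an element $f_1$, marked in $D'$, such that $\Start$ is nonempty in $D'[c]$ for the pair $c=(f_1,e_2)$. Let $M_1$ be the $\sigma_1$-part of $D[c]$, and let $M_2$ be the $\sigma_2$-part of $D'[c]$. The second entry of $c$ is marked in $D$, and the first is marked in $D'$. Hence \eqref{eq:decode} and Lemma~\ref{lem:marked} give
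\[
p_\ell(M_1)=\{\bar d:(\bar d,c)\in V_\ell(D)\}=\{\bar d:(\bar d,c)\in V_\ell(D')\}=q_\ell(M_2).
\]
So $M_1$ and $M_2$ are (finite) instances with the same trace, and $M_2$ is admissible. As they do not form a solution, $\Goal$ is nonempty in $M_1$.

Since $e_2$ is marked in $D$, it follows that $f_1\in V_{\mathrm{goal}}(D)=V_{\mathrm{goal}}(D')$. Thus there is an element $f_2$, marked in $D'$, with $U^{D'}_{(f_1,f_2)}\neq\emptyset$. The element $f_1$ is also marked in $D'$, and therefore $D'\models Q$.

\medskip\noindent\textbf{Proof of (3).}
To \emph{attach} an element $d$ to a pair $(c_1,c_2)$ means to add the facts in $G(d,c_1,c_2)$. To \emph{record} a fact $R(d_1,\dots,d_k)$ means to add a fresh marked element $w$ and the facts $R^i(d_i,w)$ for $i\le k$. Build $D$ as follows.
\begin{itemize}
\item Attach every element of $M$ to $(b_1,a_2)$, and record every fact of $M$.
\item Attach $o$ to $(a_1,a_2)$, and record $R(o,\dots,o)$ for every $R\in\sigma_1\cup\sigma_2$.
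\item Attach $o'$ to $(a_1,b_2)$, and record $\Goal(o')$.
\item If $j=1$, mark $a_1$ and $a_2$. If $j=2$, mark $b_1$ and $b_2$.
\end{itemize}
The instance $D$ is finite if $M$ is.

An element $w$ added when recording a fact receives edges for only one symbol $R$, whereas $\sigma_1$ and $\sigma_2$ each have at least two symbols. Hence $G(d,c_1,c_2)$ holds only when $d$ was attached to $(c_1,c_2)$. So at most three pairs $c$ have $U^D_c\ne\emptyset$. The corresponding instances $D[c]$ are as follows, where ``full'' refers to $U^D_c$.
\[
\begin{array}{c|c|l|l}
c & U^D_c & D[c]\text{ if }j=1 & D[c]\text{ if }j=2\\ \hline
(b_1,a_2) & \text{elements of }M & M\text{ on }\sigma_1,\ \sigma_2\text{ full} & \sigma_1\text{ full},\ M\text{ on }\sigma_2\\
(a_1,a_2) & \{o\} & \sigma_1,\sigma_2\text{ full} & \sigma_1,\sigma_2\text{ full}\\
(a_1,b_2) & \{o'\} & \sigma_1\text{ full},\ \sigma_2\text{ empty} & \{\Goal(o')\}\text{ on }\sigma_1,\ \sigma_2\text{ full}
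\end{array}
\]

Consider $V_\ell$. By Lemma~\ref{lem:marked}, the first row contributes $t_\ell\times\{(b_1,a_2)\}$. The second row contributes $(o,\dots,o,a_1,a_2)$. The third row contributes nothing: for $j=1$ because $q_\ell$ has an atom, and for $j=2$ because $p_\ell$ uses a symbol other than $\Goal$.

A row contributes to $V_{\mathrm{start}}$ when $c_1$ is marked and $\Start$ is nonempty. For $j=1$, this holds exactly in the second row. For $j=2$, it holds exactly in the first row, since $M$ is admissible. In both cases $V_{\mathrm{start}}(D)=\{a_2\}$.

A row contributes to $V_{\mathrm{goal}}$ when $c_2$ is marked and $\Goal$ is nonempty. For $j=1$, this holds exactly in the second row, since $M$ is admissible. For $j=2$, it holds exactly in the third row. In both cases $V_{\mathrm{goal}}(D)=\{a_1\}$.

Thus $\VV(D)=t^\sharp$. Finally, if $j=1$, the second row witnesses $Q$. If $j=2$, no row has both $c_1$ and $c_2$ marked, so $Q$ fails.
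\end{proof}

\subsection{One View over Directed Graphs}

It remains to reduce the signature and the number of views.

\begin{lem}\label{lem:graphs}
For binary symbols $R_1,\dots,R_m$ there are CQs $g_1(x,y),\dots,g_m(x,y)$ over one binary relation with the following property. For each (finite) instance $D$ over $R_1,\dots,R_m$, there is a (finite) directed graph $H$ such that $g_i(H)$ is the relation $R_i$ of $D$, for all $i$.
\end{lem}

\begin{proof}
Choose distinct primes $n_1,\dots,n_m\ge5$. The body of $g_i(x,y)$ is a directed cycle on bound variables $z_0,\dots,z_{n_i-1}$, together with edges from $z_0$ and $z_1$ to $x$, and from $z_2$ and $z_3$ to $y$. For each fact $R_i(d,d')$ of $D$, put into $H$ a copy of this body, with $x=d$, $y=d'$ and a fresh cycle. Then $g_i(H)$ contains $R_i$.

Conversely, consider a match of $g_i$ in $H$. Elements of $D$ have no outgoing edges, so the cycle of $g_i$ is mapped into one of the fresh cycles. The length of that cycle divides $n_i$. Hence it belongs to a fact $R_i(d,d')$, and the match acts on it as a rotation.

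Every cycle vertex has exactly one predecessor in $H$, while the images of $x$ and $y$ have at least two. These images are therefore elements of $D$. So $z_0,\dots,z_3$ are mapped to four consecutive vertices that have edges into $D$. Since $n_i\ge5$, the rotation is trivial, and $(x,y)$ is mapped to $(d,d')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:system} and then Proposition~\ref{prop:views}, obtaining $T$, $\VV$ and $Q$. Let $V$ be the conjunction of the views in $\VV$, with all their variables renamed apart. Then $V(D)$ is the Cartesian product of the relations of $\VV(D)$.

Suppose that $D\models Q$ and $V(D)=V(D')$. By Proposition~\ref{prop:views}(1), this product is nonempty, so $\VV(D)=\VV(D')$. Hence $V$ (finitely) determines $Q$ whenever $\VV$ does. Part (1) now follows from Propositions~\ref{prop:system}(1) and \ref{prop:views}(2).

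Let $I(A)$ have universe $A\sqcup\{0,1,o,a_1,a_2,b_1\}$, and let its single relation be the product of the relations of $T(A)^\sharp$. This is a simple translation. All factors are nonempty, so by Proposition~\ref{prop:system}(3) every element of the universe occurs in the product. Parts (2) and (3) follow from Propositions~\ref{prop:system}(2) and \ref{prop:views}(3).

Finally, treat $C(w)$ as a binary atom $C(w,w)$, and replace each atom of $V$ and $Q$ by the corresponding CQ from Lemma~\ref{lem:graphs}. Evaluating the new queries in a (finite) graph $H$ is the same as evaluating the old ones in the (finite) instance with relations $g_i(H)$. This preserves (1). By the lemma, every (finite) instance arises in this way, which preserves (2) and (3).
\end{proof}

\section{Repairing Rewritability for Conjunctive Views}\label{sec:repair}

Since CQs cannot always be rewritten as CQs, we ask how much has to be added to them. As in \cite{tCC25}, we range over abstract languages and impose only a closure condition.

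\subsection{Natural Rewriting Languages}

A \emph{language} $L$ assigns to each signature $\tau$ a set $L(\tau)$ of sentences, with an isomorphism-invariant notion of truth. In statements about the finite, only finite structures are considered.

\begin{defi}
A language $L$ is \emph{natural} if, for each simple translation $I$ from $\tau$ to $\tau'$ and each $\rho\in L(\tau')$, some $\rho^I\in L(\tau)$ holds in exactly those $A$ for which $I(A)\models\rho$. It is \emph{(finitely) complete} if, whenever CQ views (finitely) determine a Boolean CQ, that query has a (finite) rewriting in $L$.
\end{defi}

The languages $\FO$, $\Sigma_n$ and $\Cinf$ are natural. To obtain $\rho^I$, split each quantifier into a quantifier over $A$ and a finite case distinction over the new elements, and substitute the defining formulas for the atoms. Over finite structures, $\ESO$ and $\USO$ are natural by (K1). Requiring rewritings only for Boolean queries makes our lower bounds stronger.

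\subsection{Finding the Minimal Expressive Power}

We begin with the finite case.

\begin{thm}\label{thm:finite}
For a natural language $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is finitely complete.
\item Let $\varphi$ and $\psi$ be first-order sentences over $\tau\cup\bar P_1$ and $\tau\cup\bar P_2$, where $\tau,\bar P_1,\bar P_2$ are disjoint. If $\varphi\models_{\fin}\psi$, then $\varphi\models_{\fin}\vartheta\models_{\fin}\psi$ for some $\vartheta\in L(\tau)$.
\end{enumerate}
Moreover, an isomorphism-closed class of finite structures is definable in every finitely complete natural language if and only if it is in $\NP\cap\coNP$.
\end{thm}

The direction from (2) to (1) uses the small-preimage argument behind the upper bound of \cite{NSV10}, which we include for convenience.

\begin{lem}\label{lem:np}
Let $\VV$ be CQ views and let $Q$ be a CQ. The sets
\begin{align*}
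Y&=\{(\VV(D),\bar d): D\text{ is finite and }\bar d\in Q(D)\},\\
N&=\{(\VV(D),\bar d): D\text{ is finite and }\bar d\notin Q(D)\}
\end{align*}
are in $\NP$. They are disjoint if $\VV$ finitely determines $Q$.
\end{lem}

\begin{proof}
Given $D$ and $\bar d$, keep the facts of one match for each tuple of $\VV(D)$, and of one match for $Q(\bar d)$ if there is one. By monotonicity, the resulting subinstance has the same view image and gives the same truth value to $Q(\bar d)$. Its size is linear in that of $\VV(D)$, so it can be guessed and checked. Disjointness restates finite determinacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume (1), and let $\varphi\models_{\fin}\psi$. The sentences $\Phi_1=\exists\bar P_1\,\varphi$ and $\Phi_2=\exists\bar P_2\,\neg\psi$ have no common finite model. Take $V$, $Q$ and $I$ from Theorem~\ref{thm:main}. Then $V$ finitely determines $Q$, so $Q$ has a finite rewriting $\rho$ in $L$. Parts (2) and (3) of that theorem give
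\begin{equation}\label{eq:sandwich}
\exists\bar P_1\,\varphi\ \models_{\fin}\ \rho^I\ \models_{\fin}\ \forall\bar P_2\,\psi.
\end{equation}
Thus $\rho^I$ is the required interpolant.

Assume (2), and let $\VV$ finitely determine a Boolean CQ $Q$. Consider the finite structures whose set of facts is in $Y$, and those whose set of facts is in $N$. By Lemma~\ref{lem:np} and (K1), these two classes are disjoint and are defined by sentences $\exists\bar P_1\,\varphi_1$ and $\exists\bar P_2\,\varphi_2$. An interpolant for $\varphi_1\models_{\fin}\neg\varphi_2$ is a finite rewriting of $Q$.

For the last claim, take a class in $\NP\cap\coNP$. By (K1), it has definitions $\exists\bar P_1\,\varphi$ and $\forall\bar P_2\,\psi$. The two ends of \eqref{eq:sandwich} are then equivalent, so $\rho^I$ defines the class, whichever rewriting $\rho$ was chosen. Conversely, $\ESO$ and $\USO$ both satisfy (2), and a class definable in both is in $\NP\cap\coNP$.
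\end{proof}

Over unrestricted instances, there is a least complete language.

\begin{thm}\label{thm:unrestricted}
$\FO$ is a complete natural language, and every complete natural language expresses all first-order sentences.
\end{thm}

\begin{proof}
Completeness of $\FO$ is (K2). Let $L$ be complete and natural, and let $\varphi$ be a first-order sentence. Apply Theorem~\ref{thm:main} to $\varphi$ and $\neg\varphi$. Then $V$ determines $Q$, so $Q$ has a rewriting $\rho$ in $L$. Parts (2) and (3) of that theorem give $\varphi\models\rho^I\models\varphi$.
\end{proof}

\section{Inexpressibility and Intractability of Rewritings}\label{sec:lower}

We now apply the encoding to specific languages and to polynomial time. The first theorem needs no complexity assumption.

\begin{thm}\label{thm:inexpressible}
Each of the following holds for some single CQ view $V$ and Boolean CQ $Q$ over directed graphs.
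\begin{enumerate}
\item $V$ finitely determines $Q$, but $Q$ has no finite rewriting in $\Cinf$. In particular, it has none in fixed-point logic with counting.
\item For any prescribed $n$, $V$ determines $Q$ over all instances, but $Q$ has no finite rewriting in $\Sigma_n$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), use (K1) to obtain $\ESO$ definitions $\Phi_1$ and $\Phi_2$ of the class in (K3) and of its complement. For (2), let $\Phi_1$ be the sentence in (K4), and let $\Phi_2$ be its negation. In both cases, Theorem~\ref{thm:main} gives the stated determinacy. It also shows that $\rho^I$ is equivalent to $\Phi_1$ over finite structures, for every finite rewriting $\rho$. Since $\Cinf$ and $\Sigma_n$ are natural, $\rho$ cannot belong to the language in question.
\end{proof}

The next theorem concerns arbitrary algorithms, with no logic or closure condition involved.

\begin{thm}\label{thm:ptime}
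The following are equivalent.
\begin{enumerate}
\item Whenever CQ views $\VV$ finitely determine a CQ $Q$, some polynomial-time algorithm computes $Q(D)$ from $\VV(D)$ for all finite $D$.
\item The same holds for single views and Boolean queries over directed graphs.
\item For all disjoint sets $X_1,X_2\in\NP$, some set in $\PT$ contains $X_1$ and is disjoint from $X_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $X_1,X_2$ be disjoint $\NP$ sets of binary words. We may ignore the empty word. By (K1), there are $\ESO$ sentences $\Phi_j$ whose finite models are, up to isomorphism, the word structures $A_w$ with $w\in X_j$. Take $V$, $Q$ and $I$ from Theorem~\ref{thm:main}. On input $w$, compute $I(A_w)$ and run the algorithm given by (2), rejecting if it exceeds its time bound. This procedure takes polynomial time, accepts every word of $X_1$, and rejects every word of $X_2$.

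Assume (3), and let $\VV$ finitely determine $Q$. Every element of an answer $\bar d\in Q(D)$ occurs in $\VV(D)$. Otherwise, replacing it in $D$ by a fresh element would preserve the view image and remove the answer. So there are only polynomially many candidate answers. Each can be tested with a polynomial-time separator for the sets $Y$ and $N$ of Lemma~\ref{lem:np}.
\end{proof}

\begin{cor}
If $\PT\neq\NP\cap\coNP$ or $\PT\neq\mathrm{UP}$, then some Boolean CQ is finitely determined by a CQ view but cannot be evaluated from it in polynomial time. There is also a fixed finitely determined pair $(V,Q)$ for which such an evaluation algorithm would yield polynomial-time integer factoring.
\end{cor}

\begin{proof}
Either hypothesis refutes Theorem~\ref{thm:ptime}(3), the second by (K5). The set of pairs $(n,k)$ such that $n$ has a prime factor at most $k$ is in $\NP\cap\coNP$, with the factorization of $n$ as a certificate in both directions. Apply the proof that (2) implies (3) to this set and its complement, and find factors by binary search.
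\end{proof}

\section{Discussion}\label{sec:discussion}

The conjunctive form of the views and the query gives no advantage in rewriting: up to simple translations, these rewriting problems include all first-order interpolation problems. The superpolynomial lower bound is conditional, and Theorem~\ref{thm:ptime} identifies the exact condition. An unconditional proof would separate $\PT$ from $\NP$.

The converse of Theorem~\ref{thm:main}(1) follows from parts (2) and (3). Taking $\Phi_2$ to be valid, we see that $V$ (finitely) determines $Q$ exactly when $\Phi_1$ has no (finite) model. The undecidability theorems of Gogacz and Marcinkowski \cite{GM15,GM16} are therefore by-products of the encoding.

The views that we construct are cyclic, and their arity grows with the encoded sentences. Our results thus do not cover structurally restricted classes of views. Nor do they cover regular path queries, for which monotone determinacy is known to yield Datalog rewritings \cite{FSS15}. Proposition~\ref{prop:views} connects every variable to the same two elements, which a path query cannot do. We do not know whether determined regular path queries can encode all disjoint $\NP$ pairs.

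\end{document}
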